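\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape,leftmargin=4em}

\DeclareMathOperator{\ddeg}{ddeg}
\newcommand{\ca}{\mathcal}
\newcommand{\dO}{\dot{\mathcal O}}
\newcommand{\dm}{\dot{\mathfrak o}}
\newcommand{\der}{\partial}
\newcommand{\prece}{\preccurlyeq}
\newcommand{\succe}{\succcurlyeq}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\x}{\times}
\newcommand{\T}{\mathbb T}
\newcommand{\Lres}{\mathcal L_{\mathrm{res}}}
\newcommand{\Tres}{T_{\mathrm{res}}}
\newcommand{\Tlift}{T_{\mathrm{lift}}}
\newcommand{\deft}[1]{\textbf{\textup{#1}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
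\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\title[Model completeness for transserial tame pairs]{A short proof of model completeness for transserial tame pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pynn-Coates proved that tame pairs of models of the theory of the ordered valued differential field of transseries are model complete once the convex hull of the smaller model is named.
We derive this theorem from quantifier elimination for transseries by a compactness argument, without differential-henselianity, immediate extensions, or asymptotic couples.
Completeness, quantifier elimination, and pure stable embeddedness for the pairs follow.

A separate short argument, based on the Equalizer Theorem, recovers the generalization to differential-Hensel-Liouville closed pre-$H$-fields.
\end{abstract}
\maketitle

\section{Introduction}

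Aschenbrenner, van den Dries, and van der Hoeven \cite{ADH} axiomatized the theory $T=T^{\mathrm{nl}}_{\mathrm{small}}$ of the differential field $\T$ of logarithmic-exponential transseries and eliminated its quantifiers.
Hyperseries, surreal numbers, and maximal Hardy fields are models of $T$ in which a copy of $\T$ is bounded.
To study such large models, Pynn-Coates \cite{pairs} introduced the following structures.
A \deft{transserial tame pair} $(K,L)$ consists of differential fields $L\subsetneq K$, both models of $T$, such that the convex hull $\dO$ of $L$ in $K$ and its maximal ideal $\dm$ satisfy $\dO=L+\dm$.
Our purpose is to give a short proof of the main theorem about them, \cite[Theorem~1.2 and Corollary~4.4]{pairs}.

\begin{thm}[Theorem~\ref{thm:main}]\label{int:main}
The theory of transserial tame pairs is model complete in the language of ordered differential fields with predicates for $L$, for the natural valuation ring of $L$, and for $\dO$.
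\end{thm}

The only earlier proof known to us is that of \cite{pairs}.
It shows that $(K,\dO)$ is a differential-Hensel-Liouville closed pre-$H$-field and then invokes the embedding lemma \cite[Lemma~7.1]{preH}.
That lemma builds an embedding one extension at a time.
It rests on the maximality theorems of \cite{dh}, on the model theory of asymptotic couples with gap~$0$, and on the construction of differential-Hensel-Liouville closures.

We look instead for an \emph{elementary} embedding of the differential field $K$ into a saturated pair $(K^*,L^*)$, so that no differential equation has to be solved.
Once the embedding is defined on $L$, the only additional requirement is that elements above $L$ go to elements above $L^*$.
Finitely many of these requirements reduce to one, concerning the least of the elements involved.
By compactness, a single $1$-type therefore has to be understood, and it can be read off from iterated logarithmic derivatives.
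The substantial input is quantifier elimination for $T$ itself.
(In \cite{pairs} this is used for quantifier elimination in pairs, while Theorem~\ref{int:main} is obtained from the model completeness of $T$ and the machinery above.)

The same argument yields \cite[Theorems~1.1, 1.3, 1.4, and Corollary~5.12]{pairs}:

\begin{thm}[Theorem~\ref{thm:convex}]\label{int:convex}
If $K\models T$ contains $\T$ as a bounded differential subfield, then $K$ is model complete with predicates for its natural valuation ring and the convex hull of~$\T$.
\end{thm}

\begin{thm}[Corollary~\ref{cor:TTP}]
The theory of transserial tame pairs is complete, and it eliminates quantifiers after adding a standard part map and the predicates needed for $T$.
The smaller model and the constant field are purely stably embedded.
\end{thm}

Distality is deduced from this quantifier elimination in \cite[Theorem~5.14]{pairs}, and we have nothing to add to that deduction.
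The results of \cite{pairs} also have relative versions for differential-Hensel-Liouville closed pre-$H$-fields that need not be models of $T$.
Section~\ref{sec:dhl} recovers these by giving a short proof of \cite[Lemma~7.1]{preH}.
That section is not needed for the three theorems above.
No result of \cite{pairs,preH,dh} is used in our proofs.

Several ideas are borrowed.
Extending an embedding first to the smaller field is the plan of \cite{pairs}, whose treatment of the consequences we also follow in Section~\ref{sec:QE}.
Deriving the model theory of convex subrings and tame pairs from that of the underlying structure goes back, for o-minimal fields, to van den Dries and Lewenberg \cite{DL}.
Lemma~\ref{lem:type} adapts the computation in \cite[Section~16.6]{ADH} showing that $\T$ is o-minimal at infinity.
The sources of Section~\ref{sec:dhl} are indicated there.

\section{Preliminaries and notation}\label{sec:prelim}

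Throughout, $n$ is a natural number and $a^\dagger\coloneqq a'/a$.

\subsection{Ordered valued differential fields}

Let $K$ be an ordered differential field with a convex subring $\dO$.
This is a valuation ring, with maximal ideal $\dm$ and valuation $v$.
The relations
\[
a\prece b \Leftrightarrow va\ges vb,\qquad a\prec b\Leftrightarrow va>vb,\qquad a\asymp b\Leftrightarrow va=vb,\qquad a\sim b\Leftrightarrow a-b\prec b
\]
\emph{always refer to $\dO$}; in \cite{pairs} they carry a dot.
If $a\sim b$, then $a$ and $b$ have the same sign.

Let $(K^*,\dO^*)$ be a second such structure and $E$ a differential subfield of $K$.
An \deft{embedding} $E\to K^*$ preserves the field operations, derivation, ordering, and valuation.
It is \deft{$\der$-elementary} if it is a partial elementary map between the differential fields $K$ and $K^*$, in a language without~$\dO$.
A \deft{lift} in $K$ is a differential subfield $L\subseteq\dO$ with $\dO=L+\dm$.
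Given a lift $L$, we call $E$ \deft{good} if $L\cap E$ is a lift in $E$.

The next two lemmas are standard valuation theory.
For the first, let $f\colon E\to K^*$ be an embedding, and let $y=(y_0,y_1,\dots)$ and $y^*=(y_0^*,y_1^*,\dots)$ be sequences of equal, possibly infinite, length in $K^\x$ and $(K^*)^\x$.
A \deft{monomial} is an expression $m=ey_0^{q_0}\cdots y_r^{q_r}$ with $e\in E^\x$ and $q_k\in\mathbb Z$, and we set $m^*\coloneqq f(e)(y_0^*)^{q_0}\cdots(y_r^*)^{q_r}$.

\begin{lem}\label{lem:monomial}
Suppose that each $y_k$ has the sign of $y_k^*$, and that every monomial $m$ with a nonzero exponent satisfies either $m,m^*\succ1$ or $m,m^*\prec1$.
Then $f$ extends to an ordered valued field embedding $g\colon E(y)\to K^*$ with $g(y)=y^*$.
Each $a\in E(y)^\x$ satisfies $a\sim m$ and $g(a)\sim m^*$ for some monomial $m$, so $E(y)\cap\dO\subseteq E+\dm$.
\end{lem}
\begin{proof}
Let $p$ be a nonzero polynomial over $E$.
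Applying the hypothesis to quotients of its terms gives a term $m$ with $p(y)\sim m$ and $(fp)(y^*)\sim m^*$.
Thus $y$ and $y^*$ are algebraically independent over $E$ and $f(E)$, respectively, which defines $g$.
The rest follows by taking quotients, since $m$ and $m^*$ always have the same sign, and $m\prece1$ if and only if $m^*\prece 1$.
\end{proof}

\begin{lem}\label{lem:amalg}
Let $L$ and $L^*$ be lifts in $K$ and $K^*$, and let $E$ be good.
If embeddings $f\colon E\to K^*$ and $j\colon L\to L^*$ agree on $L_E\coloneqq L\cap E$, then $f\cup j$ extends to an embedding $EL\to K^*$.
\end{lem}
\begin{proof}
Every finite-dimensional $L_E$-subspace $U\neq\{0\}$ of $E$ has a basis $e_1\succ\dots\succ e_n$.
Indeed, if $e_1$ is a $\prece$-largest member of some basis, then $U=L_Ee_1\oplus\{u\in U:u\prec e_1\}$ because $E$ is good, and induction applies.
So each nonzero element of $E\otimes_{L_E}L$ has the form $\sum_k e_k\otimes b_k$ with $e_1\succ\dots\succ e_n$ in $E^\x$ and $b_k\in L^\x$.
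Its images in $K$ and $K^*$ are
\[
\textstyle\sum_k e_kb_k\ \sim\ e_1b_1\qquad\text{and}\qquad \sum_k f(e_k)j(b_k)\ \sim\ f(e_1)j(b_1).
\]
Hence both maps out of $E\otimes_{L_E}L$ are injective, and they induce the same ordering and valuation on its fraction field.
The resulting map $EL\to K^*$ commutes with $\der$ on $E\cup L$, and so everywhere.
\end{proof}

\subsection{The theory of \texorpdfstring{$\T$}{T}}

Let $\ca L\coloneqq\{+,-,\cdot,0,1,\les,\der\}$ and $K\models T$.
We write $C$ for the constant field of $K$, $\ca O$ for the convex hull of $C$ (the natural valuation ring), and $\mathfrak o$ for the maximal ideal of $\ca O$.
Of the axioms of $T$, we need only these consequences:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} if $a>C$, then $a'>0$;
\item\label{T2} $\der\ca O\subseteq\mathfrak o$;
\item\label{T3} $K$ is real closed and $\der K=K=(K^{>})^\dagger$.
\end{enumerate}
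Set $\Lambda\coloneqq\{-a^{\dagger\dagger}:a\in K\setminus\ca O\}$ and $\Omega\coloneqq\{-4a''/a:a\in K^\x\}$.
We quote \cite[Corollaries~16.2.5 and 16.6.3, Theorem~16.0.1, and Section~11.8]{ADH}; see also the summary in \cite[Section~3]{dim}.

\begin{fact}\label{fact:T}\leavevmode
\begin{enumerate}
\item $T$ is the complete theory of $\T$, and it is model complete in $\ca L\cup\{\ca O\}$.
\item $T$ eliminates quantifiers in $\ca L\cup\{\ca O,\Lambda,\Omega\}$ expanded by multiplicative inversion.
\item Let $\ell_0$ be the indeterminate of $\T$ and $\ell_{k+1}\coloneqq\log\ell_k$. In $\T$, the sets $\Lambda$ and $\Omega$ are the downward closures of the sequences $\big(\sum_{k\les n}(\ell_0\cdots\ell_k)^{-1}\big)_n$ and $\big(\sum_{k\les n}(\ell_0\cdots\ell_k)^{-2}\big)_n$, respectively.
\end{enumerate}
\end{fact}

\begin{defn}
A convex subring $\dO$ of $K$ is \deft{$\dagger$-convex} if $\dO\neq K$ and $a^\dagger>\dO$ whenever $a>\dO$.
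\end{defn}

Such a ring contains every $a\neq0$ with $a^\dagger\in\dO$.
It therefore contains $C$, so that $\dm\subseteq\mathfrak o$, and it contains every $x$ with $x'=1$, since otherwise $x^\dagger=1/x\in\dO$.
Moreover,
\begin{equation}\label{eq:growth}
a>\dO\quad\Longrightarrow\quad (a^\dagger)^n\prec a\ \text{ for all } n.
\end{equation}
To see this, let $\varepsilon\coloneqq a^{-1/(n+1)}\in\ca O$.
Then $a^\dagger\varepsilon=-(n+1)\varepsilon'<1$ by \ref{T2}, so $(a^\dagger)^n\prec(a^\dagger)^{n+1}<a$.

\begin{lem}\label{lem:hull}
Let $A$ be a bounded subring of $K$ with $1\in\der A$ and $A\subseteq(A^>)^\dagger$.
Then the convex hull of $A$ is $\dagger$-convex.
\end{lem}
\begin{proof}
Take $x\in A$ with $x'=1$, so $|x|>C$ by \ref{T2}.
Let $a>A$ and $u\in A$, and take $w\in A^>$ with $w^\dagger=u$.
Then $a/w>|x|>C$, so $a^\dagger-u=(a/w)^\dagger>0$ by \ref{T1}.
\end{proof}

The second assertion below is \cite[Lemma~3.1]{pairs}.

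\begin{lem}\label{lem:basic}
In a transserial tame pair $(K,L)$, the ring $\dO$ is $\dagger$-convex and $L$ is an elementary differential subfield of $K$.
\end{lem}
\begin{proof}
If $\dO=K$, then $\dm=\{0\}$ and $K=L$.
So $L$ is bounded and Lemma~\ref{lem:hull} applies.
Write $c\in C$ as $c=b+\varepsilon$ with $b\in L$ and $\varepsilon\in\dm$.
Since $L\varepsilon\subseteq\dm\subseteq\mathfrak o$, every $u\in L$ satisfies $ub'=u'\varepsilon-(u\varepsilon)'\in\mathfrak o$.
This forces $b'=0$, and then $\varepsilon\in C\cap\mathfrak o=\{0\}$.
Hence $C\subseteq L$, so $\ca O\cap L$ is the natural valuation ring $\ca O_L$ of $L$, and Fact~\ref{fact:T}(i) applies.
\end{proof}

\section{Model completeness}\label{sec:modcomp}

\subsection{Extending elementary maps}

In this subsection, $K,K^*\models T$ carry $\dagger$-convex rings $\dO$ and $\dO^*$, $E$ is a differential subfield of $K$, and $f\colon E\to K^*$ is a $\der$-elementary embedding.
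We first observe that the predicates of Fact~\ref{fact:T}(ii) see only signs and residues.

\begin{lem}\label{lem:residue}
Let $F\supseteq E$ be a differential subfield of $K$ with $F\cap\dO\subseteq E+\dm$.
Then every embedding $g\colon F\to K^*$ extending $f$ is $\der$-elementary.
\end{lem}
\begin{proof}
By Fact~\ref{fact:T}(ii), it suffices to show that $a\in D\Leftrightarrow g(a)\in D$ for all $a\in F$ and each predicate $D\in\{\ca O,\Lambda,\Omega\}$.
By Fact~\ref{fact:T}(iii), the following hold in $\T$ whenever $x'=1$:
\begin{itemize}
\item $x>0$ and $D+[-x^{-3},x^{-3}]=D$;
\item elements above $x$ lie in none of the three sets;
\item elements below $-x$ lie in $\Lambda$ and $\Omega$ but not in $\ca O$.
\end{itemize}
These statements are first-order, so they hold in $K$ and $K^*$, where $x\prece1$.
If $a\succ1$, then $g(a)\succ1$ has the same sign as $a$, and the last two statements apply.
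Otherwise $a-e\prec1$ for some $e\in E$, so $g(a)-f(e)\prec1$, and the first statement gives
\[
a\in D\ \Leftrightarrow\ e\in D\ \Leftrightarrow\ f(e)\in D\ \Leftrightarrow\ g(a)\in D.\qedhere
\]
\end{proof}

Call $a\in K$ \deft{barely infinite over $E$} if $a>\dO$ and $a^n\prec e$ for all $n$ and all $e\succ1$ in $E$.
All such elements have the same type:

\begin{lem}\label{lem:type}
If $a\in K$ is barely infinite over $E$ and $a^*\in K^*$ is barely infinite over $f(E)$, then $f$ extends to a $\der$-elementary embedding $E\langle a\rangle\to K^*$ with $a\mapsto a^*$.
\end{lem}
\begin{proof}
Set $y_0\coloneqq a$ and $y_{k+1}\coloneqq y_k^\dagger$, and define $y^*$ from $a^*$ in the same way.
By $\dagger$-convexity and \eqref{eq:growth}, we have $y_k>\dO$ and $y_{k+1}^n\prec y_k$ for all $k$ and $n$.
Consider a monomial $m=ey_k^{q_k}\cdots y_r^{q_r}$ with $q_k\neq0$.
If $e\succ1$, or if $e\asymp1$ and $q_k>0$, then $m\succ1$; in the remaining cases, $m\prec1$.
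The same rule holds for $m^*$.
So Lemma~\ref{lem:monomial} extends $f$ to $E(y)=E\langle a\rangle$.
The extension commutes with $\der$ because $y_k'=y_ky_{k+1}$, and it is $\der$-elementary by Lemma~\ref{lem:residue}.
\end{proof}

The next proposition takes the place of \cite[Lemma~7.1]{preH}.

\begin{prop}\label{prop:compact}
If $(K^*,\dO^*)$ is $|K|^+$-saturated, then $f$ extends to an elementary map of differential fields $g\colon K\to K^*$ such that $g(c)\succ1$ for all $c\succ1$ in $K$.
\end{prop}
\begin{proof}
Let $\theta$ be an $\ca L$-formula over $E$ satisfied by a finite tuple $c$ from $K$, and let $I\coloneqq\{k:c_k\succ1\}$.
By saturation, it suffices to find a solution $c^*$ of $f\theta$ with $c_k^*\succ1$ for all $k\in I$.
The formula
\[
\varphi(z)\ \coloneqq\ \exists w\,\Big(\theta(w)\wedge\bigwedge_{k\in I}|w_k|\ges z\Big)
\]
has a solution $a>\dO$, and all we need is a solution $a^*>\dO^*$ of $f\varphi$.

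If $a$ is not barely infinite over $E$, then $a^n>e>\dO$ for some $n\ges1$ and $e\in E$.
As $f$ is $\der$-elementary, $f\varphi$ has a solution $a^*>0$ with $(a^*)^n>f(e)$.
Since $f(e)>\dO^*$, also $a^*>\dO^*$.

If $a$ is barely infinite over $E$, use saturation to choose $a^*$ barely infinite over $f(E)$.
This is possible because finitely many of the conditions are met by a high root of the least $|f(e)|$ involved, or by any element above $\dO^*$ if no $e$ is involved.
By Lemma~\ref{lem:type}, $a^*$ satisfies $f\varphi$.
\end{proof}

\subsection{Transserial tame pairs}

\begin{prop}\label{prop:embed}
Let $(K,L)$ and $(K^*,L^*)$ be transserial tame pairs, the latter $|K|^+$-saturated.
Let $E\subseteq K$ be good, $f\colon E\to K^*$ an embedding, and $j\colon L\to L^*$ an elementary map of differential fields that agrees with $f$ on $L\cap E$.
Then $f\cup j$ extends to an embedding $g\colon K\to K^*$ with $g^{-1}(L^*)=L$.
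\end{prop}
\begin{proof}
By Lemma~\ref{lem:basic}, $\dO$ and $\dO^*$ are $\dagger$-convex and $j$ is $\der$-elementary.
Lemma~\ref{lem:amalg} extends $f\cup j$ to an embedding of $EL$, which is $\der$-elementary by Lemma~\ref{lem:residue} applied to $L\subseteq EL$.
Extend it to $g\colon K\to K^*$ by Proposition~\ref{prop:compact}.
Since $\dO$ is the convex hull of $L$, we also have $g(\dO)\subseteq\dO^*$, so $g$ is an embedding.
If $g(a)\in L^*$, then $a=b+\varepsilon$ with $b\in L$ and $\varepsilon\in\dm$.
Then $g(\varepsilon)\in L^*\cap\dm^*=\{0\}$, so $a\in L$.
\end{proof}

\begin{thm}\label{thm:main}
The theory of transserial tame pairs is model complete in $\ca L\cup\{L,\ca O_L,\dO\}$.
\end{thm}
\begin{proof}
Let $(E,L_E)\subseteq(K,L)$ be models, so $E$ is good, and let $(K^*,L^*)$ be a $|K|^+$-saturated elementary extension of $(E,L_E)$.
By Fact~\ref{fact:T}(i), $L$ is an elementary extension of $L_E$, so there is an elementary map $j\colon L\to L^*$ over $L_E$.
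Proposition~\ref{prop:embed} now embeds $(K,L)$ into $(K^*,L^*)$ over $E$, where $\ca O_L$ is preserved because $j$ is elementary.
Thus $(E,L_E)$ is existentially closed in $(K,L)$, and Robinson's test applies.
\end{proof}

The map $g$ constructed above is $\der$-elementary, so the theorem also holds with $\ca O$ in place of~$\ca O_L$.

\subsection{Omitting the smaller model}

By Lemma~\ref{lem:hull}, the next result contains Theorem~\ref{int:convex}.
It also contains \cite[Theorem~4.5]{pairs}, whose axioms imply $\dagger$-convexity by \ref{T1}.

\begin{thm}\label{thm:convex}
The theory of models of $T$ with a $\dagger$-convex ring $\dO$ is model complete in $\ca L\cup\{\ca O,\dO\}$.
\end{thm}
\begin{proof}
Let $E\subseteq K$ be models and $K^*$ a $|K|^+$-saturated elementary extension of $E$.
The inclusion $f\colon E\to K^*$ is $\der$-elementary by Fact~\ref{fact:T}(i).
A witness in $K$ to an existential formula requires only finitely many elements to lie in $\dO$, and their absolute values are bounded by some positive $b\in\dO$.
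So for Robinson's test it suffices to find $g$ as in Proposition~\ref{prop:compact} with $g(b)\in\dO^*$.
This is automatic unless $b>\dO_E\coloneqq\dO\cap E$.

In that case, use saturation to choose $b^*\in\dO^*$ with $b^*>\dO_E$.
By \ref{T3} and the $\dagger$-convexity of $\dO_E$, Lemma~\ref{lem:hull} applies to $A=\dO_E$, so the convex hulls of $\dO_E$ in $K$ and $K^*$ are $\dagger$-convex.
With respect to these hulls, $b$ and $b^*$ are barely infinite over $E$.
Hence Lemma~\ref{lem:type} gives a $\der$-elementary $h\colon E\langle b\rangle\to K^*$ over $E$ with $h(b)=b^*$.
By its proof, each nonzero $a\in E\langle b\rangle$ is within a factor $2$ of a monomial $eb^{q_0}(b^\dagger)^{q_1}\cdots$, where $b>b^\dagger>b^{\dagger\dagger}>\dots>1$.
Since $b\in\dO$, $b^*\in\dO^*$, and $h$ preserves the ordering, we get $a\asymp e$ and $h(a)\asymp e$ with respect to $\dO$ and $\dO^*$.
So $h$ is an embedding for these rings too, and we apply Proposition~\ref{prop:compact} to~$h$.
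\end{proof}

\section{Relative quantifier elimination and related theorems}\label{sec:QE}

Let $\Tres\supseteq T$ be a theory in a language $\Lres\supseteq\ca L$.
Let $\Tlift$ be the theory of transserial tame pairs with $L\models\Tres$, the new symbols being interpreted trivially outside $L$.
Define $\pi(a,b)$ to be the $u\in L$ with $a/b-u\prec1$ if $a\prece b\neq0$, and $0$ otherwise.

\begin{thm}\label{thm:QE}
If $\Tres$ eliminates quantifiers, then so does $\Tlift$ in $\Lres\cup\{L,\prece,\pi\}$.
\end{thm}
\begin{proof}
Let $(K,L)$ and $(K^*,L^*)$ be models, the latter $|K|^+$-saturated, and let $f$ embed a substructure $A$ of the first into the second.
We must extend $f$ to $K$.
It extends to an embedding of the fraction field $E$ of $A$.
Since $A$ is closed under $\pi$, the field $E$ is good and $L\cap E=L\cap A$.
By hypothesis, $f|_{L\cap A}$ extends to an $\Lres$-elementary map $j\colon L\to L^*$.
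The map given by Proposition~\ref{prop:embed} then preserves all the symbols.
\end{proof}

\begin{cor}\label{cor:relative}
Let $(K,L),(K^*,L^*)\models\Tlift$, with $\Tres$ arbitrary.
\begin{enumerate}
\item Let $E\subseteq K$ be good and $f\colon E\to K^*$ an embedding such that $f|_{L\cap E}$ is a partial $\Lres$-elementary map from $L$ to $L^*$. Then $f$ is a partial elementary map of pairs.
\item If $L\equiv L^*$ as $\Lres$-structures, then $(K,L)\equiv(K^*,L^*)$.
\item If $\Tres$ is model complete, then so is $\Tlift$ in $\Lres\cup\{L,\dO\}$.
\item Every subset of $L^n$ definable in $(K,L)$ over $K$ is definable in the $\Lres$-structure $L$ over~$L$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), replace the symbols of $\Lres\setminus\ca L$ by predicates for all $\Lres$-formulas, so that $\Tres$ eliminates quantifiers.
The field $E$ is closed under $\pi$, and $f$ commutes with $\pi$ and hence preserves the predicate $L$.
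Now apply Theorem~\ref{thm:QE}.
Items (ii) and (iii) are the cases $E=\mathbb Q$ and $E=K$ of (i).

For (iv), let $(K_1,L_1)$ be an elementary extension of $(K,L)$ and let $d,d^*\in L_1^n$ have the same $\Lres$-type over $L$.
Take a $|K_1|^+$-saturated elementary extension $(K_2,L_2)$ of $(K_1,L_1)$ and an $\Lres$-elementary $j\colon L_1\to L_2$ over $L$ with $j(d)=d^*$.
By Proposition~\ref{prop:embed} and (i), $j\cup\mathrm{id}_K$ is a partial elementary map of pairs.
So $d$ and $d^*$ have the same type over $K$, and (iv) follows by compactness.
\end{proof}

\begin{cor}\label{cor:TTP}
The theory of transserial tame pairs is complete.
It eliminates quantifiers in $\ca L\cup\{L,\prece,\pi\}$ expanded by the binary relations $a\in b\ca O$, $a\in b\Lambda$, and $a\in b\Omega$ on $L$.
The differential field $L$ and the field $C$ are purely stably embedded.
\end{cor}
\begin{proof}
The theory $T$ is complete, it eliminates quantifiers with these binary relations and without inversion \cite[Section~3]{dim}, and $C$ is purely stably embedded in $L$ \cite[Proposition~16.6.7]{ADH}.
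Apply the preceding two results.
\end{proof}

\section{The case of differential-Hensel-Liouville closed pre-\texorpdfstring{$H$}{H}-fields}\label{sec:dhl}

\subsection{Introduction}
We now drop the assumption $K\models T$.
For $P\in K\{Y\}$, let $P_i$ be its homogeneous part of degree $i$ and $v(P)$ the least valuation of its coefficients.
\deft{Small derivation} here means $\der\dm\subseteq\dm$; it implies $\der\dO\subseteq\dO$ \cite[Lemma~4.4.2]{ADH}.
A \deft{differential-Hensel-Liouville closed pre-$H$-field} is a real closed differential field $K=(K^\x)^\dagger$ with a convex subring $\dO$, which we assume proper, such that:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $a'>0$ whenever $a>\dO$, and $a'\prec b^\dagger$ whenever $a\prece1$ and $0\neq b\prec1$;
\item\label{D2} $K$ has small derivation, every differential polynomial of degree $1$ over $\dO/\dm$ has a zero in $\dO/\dm$, and every $P\in\dO\{Y\}$ with $P_0\prec1\asymp P_1$ has a zero in $\dm$.
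\end{enumerate}
Taking $a\prece1$ with $a'\sim1$ in \ref{D1}, and using $y^\dagger/y=-(1/y)'$, we obtain for $y\in K^\x$:
\begin{equation}\label{eq:dagger}
y\succ1\Leftrightarrow y^\dagger>\dO,\qquad y\prec1\Leftrightarrow y^\dagger<\dO,\qquad y\succ1\Rightarrow y^\dagger\prec y.
\end{equation}
We shall prove the following, which is \cite[Lemma~7.1]{preH}.

\begin{prop}\label{prop:dhl}
Let $K$ and $K^*$ be differential-Hensel-Liouville closed pre-$H$-fields, the latter $|K|^+$-saturated, and let $E$ be a differential subfield of $K$ with $\dO\subseteq E+\dm$.
Then every embedding $E\to K^*$ extends to $K$.
\end{prop}

It gives the general results of \cite{pairs}, in particular Theorems~4.3 and 5.4 there.

\begin{thm}
Theorem~\ref{thm:QE} and Corollary~\ref{cor:relative} hold for every theory $\Tres$ of expansions of ordered differential fields, with $\Tlift$ the theory of differential-Hensel-Liouville closed pre-$H$-fields with a lift $L\models\Tres$.
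\end{thm}
\begin{proof}
Their proofs need only the conclusion of Proposition~\ref{prop:embed}.
Here Lemma~\ref{lem:amalg} extends $f\cup j$ to $EL$, Proposition~\ref{prop:dhl} extends it to $K$, and $g^{-1}(L^*)=L$ as before.
\end{proof}

The division into cases below is the usual one: Step~2 follows \cite[Section~6.9]{ADH}, and Steps~3 and~4 are modelled on \cite[Section~16.1]{ADH} and \cite{preH}.
The crux is that a minimal differential polynomial of a pseudocauchy sequence has dominant degree~$1$ in its cut.
This property was isolated in \cite{DP} and is the main technical result of \cite{dh}.
We obtain it in a few lines by differentiating on the smallest ball where the dominant degree is at least~$2$.

\subsection{Dominant degree}
Let $(F,\dO)$ be a valued differential field, not necessarily ordered, with small derivation, residue characteristic $0$, and divisible value group $\Gamma$.
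We quote the Equalizer Theorem \cite[Theorem~6.0.1 and Section~6.1]{ADH} and the existence theorem of \cite{max} (see also \cite[Section~6.9]{ADH}).

\begin{fact}\label{fact:eq}\leavevmode
\begin{enumerate}
\item If $P,Q\in F\{Y\}$ are nonzero and homogeneous with $\deg P>\deg Q$, then $vg\mapsto v(P(gY))-v(Q(gY))$ is a well-defined strictly increasing map $\Gamma\to\Gamma$, and it has a zero.
\item $F$ has a spherically complete immediate extension with small derivation.
\end{enumerate}
\end{fact}

A \deft{ball} is a set $B=b+g\dO$ with $g\neq0$.
For $P\neq0$, scale $P(b+gY)$ to have valuation $0$ and let $\ddeg_BP$ be the degree of its reduction modulo $\dm$.
This depends only on $B$, since substituting $u+wY$ for $Y$, with $u\prece1\asymp w$, preserves the degree of the reduction.

\begin{lem}\label{lem:ball}
Let $P\in F\{Y\}$ be nonzero.
\begin{enumerate}
\item If $B_1\subseteq B_2$, then $\ddeg_{B_1}P\les\ddeg_{B_2}P$.
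\item Let $y\in F$ and suppose that $P(y+Y)$ has a nonzero homogeneous part of degree less than $d$. If some ball $B\ni y$ has $\ddeg_BP\ges d$, then there is a smallest such ball.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y\in F$ and $R\coloneqq P(y+Y)$, and let $i,j$ range over the degrees of the nonzero homogeneous parts of $R$.
For $i>j$, let $\alpha_{ij}$ be the zero given by Fact~\ref{fact:eq}(i) for $R_i$ and $R_j$.
Then for every $d$,
\[
\ddeg_{y+g\dO}P\ges d\quad\Longleftrightarrow\quad vg\ \les\ \max_{i\ges d}\,\min_{j<d}\,\alpha_{ij},
\]
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.
This gives (ii), and also (i) on taking $y\in B_1$.
\end{proof}

If $F$ satisfies \ref{D2} and $\ddeg_BP=1$, then $P$ has a zero in $B$: solve the reduced equation, translate by a representative of the solution, and use the last clause of \ref{D2}.

\subsection{The embedding lemma}

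\begin{proof}[Proof of Proposition~\ref{prop:dhl}]
By Zorn's lemma, assume that the embedding extends to no larger differential subfield of $K$.
Identify $E$ with its image and suppose that $E\neq K$.
Call $y\in K^\x$ \deft{new} if $vy\notin v(E^\x)$.
Since $\dO\subseteq E+\dm$, every other $y\in K^\x$ satisfies $y\sim e$ for some $e\in E^\x$.

\medskip\noindent
\emph{Step 1: $E$ is real closed.}
The embedding extends to the real closure of $E$ in $K$ as an ordered field embedding, which necessarily commutes with $\der$.
It preserves the valuation, because each $y\neq0$ algebraic over $E$ satisfies $e/2<|y|^n<2e$ for some $n\ges1$ and $e\in E$.

\medskip\noindent
\emph{Step 2: for each $a\in K\setminus E$ there is $b\in E$ with $a-b$ new.}
Suppose that $a$ is a counterexample.
Let $\ca B$ be the nonempty chain of balls $b+g\dO\ni a$ with $b\in E$ and $g\in E^\x$.
We interpret these balls in any extension of $E$ with small derivation, and call a point lying in all of them a \deft{limit}.
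No $b\in E$ is a limit: taking $e,g\in E^\x$ with $a-b\sim e$ and $a-b-e\asymp g$ gives a ball $b+e+g\dO\in\ca B$ that omits $b$.
On the other hand, $a$ is a limit, $K^*$ contains one by saturation, and an immediate extension $\widehat E$ of $E$ contains one by Fact~\ref{fact:eq}(ii).

For nonzero $P\in E\{Y\}$, set $d(P)\coloneqq\min_{B\in\ca B}\ddeg_BP$.
If $\ddeg_{b+g\dO}P=0$, then small derivation gives $P(y)\sim P(b)$ throughout that ball.
Thus
\begin{equation}\label{eq:zero}
d(P)=0\quad\Longrightarrow\quad\text{there is $e\in E^\x$ such that $P(y)\sim e$ for all limits $y$.}
\end{equation}
If $d(P)=0$ for all $P$, then sending $a$ to a limit in $K^*$ extends the embedding, a contradiction.
So take $P$ with $d(P)\ges1$ that is simplest, in the sense that its order $r$, its degree $s$ in $Y^{(r)}$, and its total degree are lexicographically least.
Then $S\coloneqq\partial P/\partial Y^{(r)}$ vanishes at no limit, by \eqref{eq:zero}.

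We claim that $d(P)=1$.
Suppose that $d(P)\ges2$ and let $\ell\in\widehat E$ be a limit.
As $S(\ell)\neq0$, Lemma~\ref{lem:ball}(ii) gives a smallest ball $B_0=\ell+g\dO$ in $\widehat E$ with $\ddeg_{B_0}P\ges2$.
It is contained in every ball of $\ca B$, and we can take $g\in E^\x$ because $\widehat E$ is immediate.
Some $Y^{(k)}$ occurs in a term of $P(\ell+gY)$ that has degree at least $2$ and a coefficient of least valuation.
By the chain rule,
\[
\frac{\partial}{\partial Y^{(k)}}\big(P(\ell+gY)\big)=Q(\ell+gY),\qquad\text{where}\quad Q\coloneqq\sum_{i=k}^r\binom ik g^{(i-k)}\frac{\partial P}{\partial Y^{(i)}}\in E\{Y\}.
\]
Hence $Q\neq0$ and $\ddeg_{B_0}Q\ges1$, so $d(Q)\ges1$ by Lemma~\ref{lem:ball}(i).
But $Q$ is simpler than $P$, which proves the claim.

Next, each of $K$ and $K^*$ contains a limit that is a zero of $P$.
Indeed, let $y$ be a limit in either field with $P(y)\neq0$.
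There is a smallest ball $B_1\ni y$ in that field with $\ddeg_{B_1}P\ges1$.
It is contained in every ball of $\ca B$, so it consists of limits and $\ddeg_{B_1}P=1$.
Thus $P$ has a zero in~$B_1$.

Let $y\in K$ and $y^*\in K^*$ be such zeros.
Every nonzero $A\in E[Y,\dots,Y^{(r)}]$ of degree less than $s$ in $Y^{(r)}$ has $d(A)=0$.
So by \eqref{eq:zero}, the elements $y,\dots,y^{(r-1)}$ are algebraically independent over $E$, and $P$ gives the minimal polynomial of $y^{(r)}$ over them; likewise for $y^*$.
Differentiating $P(y)=0$ and using $S(y)\neq0$ expresses $y^{(r+1)}$ rationally in $y,\dots,y^{(r)}$, and the same expression works for $y^*$.
We obtain a differential field isomorphism $E\langle y\rangle\to E\langle y^*\rangle$ over $E$.
Each nonzero element of $E\langle y\rangle$ is a quotient of two values $A(y)$ as above, so by \eqref{eq:zero} the isomorphism preserves the ordering and valuation.
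As $y\notin E$, this contradicts maximality.

\medskip\noindent
\emph{Step 3: if $y$ is new, then $y^\dagger\notin E$.}
Say that $z^*\in K^*$ \deft{matches} a new $z$ if they have the same sign and $vz^*$ realizes the cut of $vz$ in $v(E^\x)$.
Matches exist by saturation, since the value group of $K^*$ is divisible and nontrivial.
Say also that $0$ matches $0$.
If $z^*$ matches $z$ and $c\in E$, then comparing dominant summands gives
\begin{equation}\label{eq:match}
c+z>\dO\Leftrightarrow c+z^*>\dO^*\qquad\text{and}\qquad c+z<\dO\Leftrightarrow c+z^*<\dO^*.
\end{equation}
Matches can be integrated:
\begin{itemize}
\item[$(*)$] If $y$ is new, $y^\dagger=b+z$ with $b\in E$, and $z^*$ matches $z$, then $y$ has a match $y^*$ with $(y^*)^\dagger=b+z^*$.
\end{itemize}
Indeed, take any $y^*$ with this logarithmic derivative and the sign of $y$.
For $e\in E^\x$, apply \eqref{eq:dagger} to $y/e$ and $y^*/e$, and use \eqref{eq:match} with $c=b-e^\dagger$.

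If $y$ is new and $y^\dagger\in E$, then $(*)$ with $z=0$ gives a match $y^*$ with $(y^*)^\dagger=y^\dagger$.
Since $v(E^\x)$ is divisible, Lemma~\ref{lem:monomial} extends the embedding to the differential field $E(y)$, a contradiction.

\medskip\noindent
\emph{Step 4: the final contradiction.}
Steps~2 and~3 yield new elements $y_0,y_1,\dots$ and $b_n\in E$ with
\[
y_n^\dagger\ =\ b_n+y_{n+1}.
\]
Take $u\in K^\x$ with $u^\dagger=b_n$.
By Step~3, $u$ is not new, so $y_n/u\not\asymp1$ and hence $y_{n+1}=(y_n/u)^\dagger\succ1$.

For any $N$, we can choose a match of $y_N$ and apply $(*)$ downwards.
By saturation, there are therefore matches $y_n^*$ of all the $y_n$ with $(y_n^*)^\dagger=b_n+y_{n+1}^*$.
For $n\ges1$, we have $y_{n+1}\prece y_n^\dagger\prec y_n$, by $y_{n+1}\not\asymp b_n$ and \eqref{eq:dagger}.
Likewise $y_{n+1}^*\prec y_n^*$.

Let $m=ey_k^{q_k}\cdots y_r^{q_r}$ be a monomial with $q_k\neq0$.
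Then $m^\dagger=c+z$ and $(m^*)^\dagger=c+z^*$, where $c\in E$, $z\sim q_ky_{k+1}$, and $z^*\sim q_ky_{k+1}^*$.
So $z$ is new, $z^*$ matches $z$, and $m^\dagger\succe z\succ1$.
By \eqref{eq:dagger} and \eqref{eq:match}, either $m,m^*\succ1$ or $m,m^*\prec1$.
Lemma~\ref{lem:monomial} now extends the embedding to $E(y_0,y_1,\dots)$, and the extension commutes with $\der$ because $y_n'=y_n(b_n+y_{n+1})$.
This contradicts maximality, so $E=K$.
\end{proof}

\begin{thebibliography}{ADH17b}

\bibitem[ADH17a]{ADH}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven.
\emph{Asymptotic Differential Algebra and Model Theory of Transseries}.
Annals of Mathematics Studies 195. Princeton University Press, 2017.

\bibitem[ADH17b]{dim}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven.
``Dimension in the realm of transseries''.
\emph{Ordered Algebraic Structures and Related Topics}. Contemp. Math. 697. Amer. Math. Soc., 2017. arXiv:1607.07173.

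\bibitem[ADH18]{max}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven.
``Maximal immediate extensions of valued differential fields''.
\emph{Proc. Lond. Math. Soc.} 117 (2018). arXiv:1701.06691.

\bibitem[DL95]{DL}
L.~van den Dries and A.~H.~Lewenberg.
``$T$-convexity and tame extensions''.
\emph{J. Symbolic Logic} 60 (1995), pp.~74--102.

\bibitem[DP19]{DP}
L.~van den Dries and N.~Pynn-Coates.
``On the uniqueness of maximal immediate extensions of valued differential fields''.
\emph{J. Algebra} 519 (2019). arXiv:1707.07034.

\bibitem[Pyn19]{preH}
N.~Pynn-Coates.
``Model theory of differential-henselian pre-$H$-fields''.
arXiv:1910.12171.

\bibitem[Pyn20]{dh}
N.~Pynn-Coates.
``Differential-henselianity and maximality of asymptotic valued differential fields''.
\emph{Pacific J. Math.} 308 (2020). arXiv:1805.05890.

\bibitem[Pyn24]{pairs}
N.~Pynn-Coates.
``Tame pairs of transseries fields''.
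arXiv:2408.07033.

\end{thebibliography}

\end{document}
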